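\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym,amsthm,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\meas}{meas}
\newcommand{\K}{\overline{K}}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\begin{document}

\noindent
{\bf {\Large Return Times and Hausdorff Measure for a \\
Stable-Like Process over a Tower of Local Fields}}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
An infinite tower of extensions of a local field gives rise to a
stable-like process $X(t)$ on a compact group. For tamely ramified
towers, Kochubei proved that the probability of not returning to a
small subgroup stays bounded away from zero, and so obtained a correct
Hausdorff measure for the range of $X$. We give a short proof based on
one renewal equation and the volume of a ball. It works for every
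tower and shows that this probability tends to 1. The Hausdorff
measure of $X([0,t])$ is then computed directly. With a suitable
normalization it equals $t$ almost surely.
\end{abstract}

\section{INTRODUCTION}

Fix a non-Archimedean local field $k$ of characteristic zero and a
tower
\begin{equation}\label{tower}
k=K_1\subsetneq K_2\subsetneq \ldots ,\qquad
K=\bigcup_{n=1}^\infty K_n,
\end{equation}
of finite extensions. For each $\alpha >0$, Kochubei$^{(4)}$
constructed an analog $X(t)$ of the symmetric $\alpha$-stable process
on the dual of $K$. Started at the origin, it stays in a compact group
$S$, which has a natural chain of open subgroups
$S\supset S_1\supset S_2\supset \ldots$ (see Sections 2 and 3). Let
$\pi (n)$ be the time at which $X$ first leaves $S_n$, and put
$$
Q(n,N)=\mathbf P\left\{ X(t)\notin S_n\ \text{for all }
t\in [\pi (n),\pi (N))\right\} ,\quad n>N\ge 1.
$$
The main theorem of Ref.~5 (Theorem 2 there) asserts that
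\begin{equation}\label{evans}
\liminf_{n\to \infty }Q(n,N)>0
\end{equation}
if the extensions \eqref{tower} are tamely ramified. By a general
theorem of Evans$^{(2)}$, this gives a correct Hausdorff measure for
$X([0,t])$ (Corollary 2 in Ref.~5).

The proof in Ref.~5 starts from a formula of Evans for the process
killed at time $\pi (N)$. The killing brings in the Fourier transform
of the L\'evy measure restricted to $S_N$. Its estimate, and the
description of the annihilator of $S_n$ which precedes it, use inertia
subfields, Frobenius automorphisms and digit expansions, and both rely
on tameness. We know of no other proof. For the multiplicative analog
of $X$ studied in Ref.~6, the condition \eqref{evans} comes from a
criterion of Evans for locally spherically symmetric L\'evy measures,
which is not available for $X$.

Our observation is that the killing can be dropped. Let $R_n$ be the
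time of the first return to $S_n$. Since $\pi (N)$ is finite and does
not depend on $n$, it suffices to show that $R_n\to \infty$. The
renewal equation gives
$$
\frac{1}{1-\mathbf Ee^{-R_n}}=\int (1+\psi )\,d\sigma_n\cdot
\int \frac{d\sigma_n}{1+\psi },
$$
where $\psi$ is the characteristic exponent of $X$ and $\sigma_n$ is
the uniform distribution on a ball in $K_n$. The dimension of $K_n$
over $k$ is large, so most points of the ball have nearly maximal
norm, and the right-hand side is close to 1. Thus $Q(n,N)\to 1$,
whatever the ramification (Theorem 1). The whole proof of
\eqref{evans} is contained in Sections 3.1 and 4.

In Section 5 we deduce the statement on Hausdorff measure without
using the theorem of Evans, and find the exact value of the measure
(Theorem 2). Apart from textbook facts, the only result we assume is
the existence of the process.

Several ingredients are well known. Expressing a non-return
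probability through a mean sojourn time, and computing the latter with
characters, is classical, and is also the starting point in Refs.~2
and 5. Section 5 follows the usual scheme for exact Hausdorff
measures: a lower bound from sojourn times, as in Ciesielski and
Taylor$^{(1)}$, and an upper bound from a covering by good and bad
intervals, as in Taylor and Wendel$^{(7)}$. The nested partitions used
there resemble the Galton--Watson trees of Hawkes$^{(3)}$, and
independence of increments across scales is used for such trees by
Watanabe$^{(8)}$.

\section{PRELIMINARIES}

{\bf 2.1.} Let $\varpi$ be a prime element of $k$, let $q$ be the
cardinality of its residue field, and let $\|\cdot \|$ be the absolute
value on $K$ with $\|\varpi \|=q^{-1}$. Put $m_n=[K_n:k]$, so that
$m_n\ge 2^{n-1}$. The normalized absolute value of $K_n$ is
$|y|_n=\|y\|^{m_n}$. We write $O_n$ for the ring of integers of $K_n$
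and $q_n=q^{f_n}$ for the cardinality of its residue field.

Two standard facts will be needed (see Ref.~9). First, the exponent
$d_n$ of the different of $K_n/k$ is defined by the property
\begin{equation}\label{diff}
\Tr_{K_n/k}(yO_n)\subset O_1\iff |y|_n\le q_n^{d_n}\qquad (y\in K_n).
\end{equation}
Second, for the Haar measure on $K_n$ giving mass 1 to $O_n$, the ball
$\{|y|_n\le r\}$ has measure at most $r$, and exactly $r$ if $r$ is a
value of $|\cdot |_n$.

\medskip
{\bf 2.2.} The space $\K$ consists of the sequences $x=(x_n)$,
$x_n\in K_n$, such that $x_n=(m_n/m_\nu )\Tr_{K_\nu /K_n}(x_\nu )$ for
$\nu >n$. It carries the product topology and is paired with $K$ by
$$
\langle \xi ,x\rangle =m_n^{-1}\Tr_{K_n/k}(\xi x_n),\qquad
\xi \in K_n.
$$
By transitivity of the trace, the right-hand side does not depend on
the choice of $n$. Define the compact group $S=S_0$ and its open
subgroups $S_n$, $n\ge 1$, by
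\begin{align*}
S&=\left\{ x\in \K :\ \|x_n\|\le q_n^{d_n/m_n}\|m_n\|\
\text{for all }n\right\} ,\\
S_n&=\left\{ x\in S:\ \|x_n\|\le q^{-n}q_n^{d_n/m_n}\|m_n\|\right\} .
\end{align*}
Since $q^{-n}=q_n^{-n/f_n}$, these are the subgroups of Ref.~5.

Let $\chi$ be an additive character of $k$ which is trivial on $O_1$
but not on $\varpi^{-1}O_1$. The process $X(t)$ of Ref.~4, started at
$0$, is the c\`adl\`ag L\'evy process with values in $S$ for which
\begin{equation}\label{char}
\mathbf E\chi (\langle \xi ,X(t)\rangle )=e^{-t\psi (\xi )},\qquad
\psi (\xi )=\begin{cases}
\|\xi \|^\alpha , & \|\xi \|>1,\\
0, & \|\xi \|\le 1,
\end{cases}
\qquad \xi \in K.
\end{equation}
It is denoted by $X_S(t)$ in Ref.~5. Its L\'evy measure, that is, the
intensity of its jumps, is denoted by $\Pi$.

\section{THE CHAIN OF SUBGROUPS}

{\bf 3.1.} Let $\sigma_n$ be the Haar probability measure on the ball
$$
D_n=\varpi^{-n}O_n=\{\xi \in K_n:\ \|\xi \|\le q^n\}.
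$$

\begin{lem}
For $x\in S$ and $n\ge 1$,
\begin{equation}\label{ind}
\mathbf 1_{S_n}(x)=\int_{D_n}\chi (\langle \xi ,x\rangle )\,
\sigma_n(d\xi ).
\end{equation}
\end{lem}

{\it Proof}. The integral equals 1 if the character
$\xi \mapsto \chi (\langle \xi ,x\rangle )$ is trivial on $D_n$, and 0
otherwise. The set
$\langle D_n,x\rangle =\Tr_{K_n/k}(\varpi^{-n}m_n^{-1}x_nO_n)$ is an
$O_1$-module, so $\chi$ is trivial on it exactly when it lies in
$O_1$. By \eqref{diff} this means
$\|\varpi^{-n}m_n^{-1}x_n\|\le q_n^{d_n/m_n}$, that is, $x\in S_n$.
$\quad \blacksquare$

\medskip
{\bf 3.2.} The following consequences are needed only for Section 5.
The balls $D_n$ increase and exhaust $K$, and the trace form is
non-degenerate. Hence the $S_n$ decrease to $\{0\}$. For $\xi \in K_n$
the character $x\mapsto \chi (\langle \xi ,x\rangle )$ of $S$ is
trivial if $\xi \in O_n$, by \eqref{diff}, and non-trivial otherwise,
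by \eqref{char}. Integrating \eqref{ind} against the Haar probability
measure of $S$, we find the index of $S_n$:
$$
M(n)=[S:S_n]=\sigma_n(O_n)^{-1}=q^{nm_n}.
$$
As in Refs.~2 and 5, the distance between $x$ and $y$ is $M(n)^{-1}$
when $x-y\in S_n\setminus S_{n+1}$, with $M(0)=1$. The balls of
diameter $M(n)^{-1}$ are the cosets of $S_n$.

\section{RETURN TIMES}

The image of $X$ in the finite group $S/S_n$ is a continuous-time
random walk with jump rate $\lambda_n=\Pi (S\setminus S_n)$. In
particular, $\pi (n)$ is exponential with parameter $\lambda_n$. By
\eqref{char} and \eqref{ind},
\begin{equation}\label{pn}
p_n(t):=\mathbf P\{X(t)\in S_n\}=\int_{D_n}e^{-t\psi }\,d\sigma_n.
\end{equation}
Since $\lambda_n=-p_n'(0)=\int \psi \,d\sigma_n$, we have
\begin{equation}\label{rate}
0<\lambda_n\le q^{\alpha n},\qquad n\ge 1.
\end{equation}
Let $R_n=\inf \{t\ge \pi (n):\ X(t)\in S_n\}$.

\begin{teo}
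For every tower \eqref{tower} and every $\alpha >0$, we have
$R_n\to \infty$ almost surely, and
$$
\lim_{n\to \infty }Q(n,N)=1\quad \text{for each }N\ge 1.
$$
Moreover, $\lambda_n\sim q^{\alpha n}$ as $n\to \infty$.
\end{teo}

{\it Proof}. Take $n$ with $m_n>\alpha$ and put
$G_n=\mathbf E\int_0^\infty e^{-t}\mathbf 1_{S_n}(X(t))\,dt$. The
interval $[0,\pi (n))$ contributes $(1+\lambda_n)^{-1}$, the interval
$[\pi (n),R_n)$ contributes nothing, and at time $R_n$ the walk on
$S/S_n$ starts afresh from zero. Therefore
\begin{equation}\label{renewal}
G_n=\frac{1}{1+\lambda_n}+G_n\,\mathbf Ee^{-R_n}.
\end{equation}
On the other hand, $1+\psi (\xi )\ge \|\xi \|^\alpha$ for all $\xi$,
and $\sigma_n\{\|\xi \|\le rq^n\}\le r^{m_n}$ for $0<r\le 1$ by
Section 2.1. So \eqref{pn} gives
$$
q^{\alpha n}G_n=\int_{D_n}\frac{q^{\alpha n}}{1+\psi }\,d\sigma_n
\le \int_{D_n}\left( \frac{q^n}{\|\xi \|}\right)^{\alpha }
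\sigma_n(d\xi )
\le 1+\int_1^\infty u^{-m_n/\alpha }\,du=\frac{m_n}{m_n-\alpha }.
$$
Together with \eqref{renewal}, this yields
\begin{equation}\label{key}
1-\mathbf Ee^{-R_n}=\frac{1}{(1+\lambda_n)G_n}\ge
\left( 1-\frac{\alpha }{m_n}\right) \frac{q^{\alpha n}}{1+\lambda_n}.
\end{equation}
By \eqref{rate} and \eqref{key},
$\mathbf Ee^{-R_n}\le \alpha /m_n+q^{-\alpha n}$. This bound is
summable, so $\sum_ne^{-R_n}<\infty$ and $R_n\to \infty$ almost
surely. As $\pi (N)<\infty$ almost surely,
$$
Q(n,N)=\mathbf P\{R_n\ge \pi (N)\}\longrightarrow 1.
$$
Finally, the left-hand side of \eqref{key} is at most 1, whence
$1+\lambda_n\ge (1-\alpha /m_n)q^{\alpha n}$. With \eqref{rate} this
gives $\lambda_n\sim q^{\alpha n}$. $\quad \blacksquare$

\section{HAUSDORFF MEASURE}

{\bf 5.1.} For a sequence $h=(h_n)$ of non-negative numbers tending to
zero and a set $A\subset S$, put
$$
\mathcal H^h(A)=\lim_{l\to \infty }\ \inf \Bigl\{ \sum_ih_{n_i}:\
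A\subset \bigcup_i(y_i+S_{n_i}),\ y_i\in S,\ n_i\ge l\Bigr\} ,
$$
the infimum being over countable coverings. This is the Hausdorff
measure $\varphi$-$m(A)$ of Refs.~2 and 5 for the function
$\varphi (M(n)^{-1})=h_n$. It depends only on the tail of $h$. We
shall use the eventually decreasing sequence
$$
B_n=q^{-\alpha n}\log n.
$$
The upper bound requires the following estimate.

\begin{lem}
Let $0<c<1$. There is $\kappa >0$ such that, for all large $l$,
$$
\mathbf P\{\pi (n)\le cB_n\ \text{for all }l\le n<2l\}\le
\exp (-\kappa l^{1-c}).
$$
\end{lem}

{\it Proof}. Let $\theta_j$ be the time of the first jump of $X$
belonging to $S_{j-1}\setminus S_j$. The $\theta_j$ are independent
exponential variables with parameters $\lambda_j-\lambda_{j-1}$, where
$\lambda_0=0$, and $\pi (n)=\min_{j\le n}\theta_j$. Thus
$\pi (n+1)=\min (\pi (n),\theta_{n+1})$. By lack of memory, the
difference $\delta_n=\pi (n)-\pi (n+1)$ is independent of $\pi (n+1)$,
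and
$$
\mathbf P\{\delta_n>u\}=(1-\lambda_n/\lambda_{n+1})e^{-\lambda_nu},
\qquad u\ge 0.
$$
The later differences are functions of $\pi (n+1)$ and of the
$\theta_j$ with $j\ge n+2$, so the $\delta_n$ are independent. We have
$\delta_n\le \pi (n)$, and $e^{-c\lambda_nB_n}\ge n^{-c}$ by
\eqref{rate}. Hence the probability in question is at most
$$
\prod_{l\le n<2l}\left( 1-(1-\lambda_n/\lambda_{n+1})n^{-c}\right) .
$$
The claim follows because $\lambda_n/\lambda_{n+1}\to q^{-\alpha }<1$.
$\quad \blacksquare$

\begin{teo}
For every tower \eqref{tower} and every $\alpha >0$, almost surely
$$
\mathcal H^B(X([0,t]))=t\quad \text{for all }t>0.
$$
\end{teo}

{\it Proof}. Both sides are monotone in $t$, so it is enough to treat
a fixed rational $t$.

{\it Lower bound}. Let $c>1$. Since $\lambda_n\sim q^{\alpha n}$, the
probabilities $\mathbf P\{\pi (n)>cB_n\}=n^{-c+o(1)}$ are summable. By
the Borel--Cantelli lemma and Theorem 1, almost surely
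$\pi (n)\le cB_n$ and $R_n>t$ for all large $n$. The same holds for
the process $X(s+\cdot )-X(s)$, for each fixed $s$. By Fubini's
theorem, the increasing sets
$$
E_l=\left\{ s\in [0,t]:\ X(s+u)-X(s)\notin S_n\
\text{whenever }n\ge l,\ cB_n\le u\le t\right\}
$$
therefore satisfy $\meas E_l\to t$ almost surely, where $\meas$ is the
Lebesgue measure. If $n\ge l$, two points of $E_l$ which $X$ maps into
the same coset of $S_n$ differ by less than $cB_n$. So every covering
of $X([0,t])$ by cosets $y_i+S_{n_i}$ with $n_i\ge l$ has
$c\sum_iB_{n_i}\ge \meas E_l$. Letting $l\to \infty$ and then
$c\downarrow 1$, we get $\mathcal H^B(X([0,t]))\ge t$.

{\it Upper bound}. Let $0<c<1$. The jump times of the walk on $S/S_n$
cut $[0,\infty )$ into intervals $[a,b)$, which we call
{\it $n$-intervals}. These partitions become finer as $n$ grows, and
$X$ maps each $n$-interval into one coset of $S_n$. Fix a large $l$.
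Call an $n$-interval {\it long} if $l\le n<2l$ and its length exceeds
$cB_n$. Call a $2l$-interval {\it bad} if it lies in no long interval.
We cover $[0,t]$ by the maximal long intervals and the bad intervals
which meet it.

The maximal long intervals are disjoint. Those meeting $[0,t]$ lie in
$[0,t+\eta_l)$, where $t+\eta_l$ is the right end of the $l$-interval
containing $t$. The variables $\eta_l$ are non-increasing in $l$ and
exponential with parameter $\lambda_l$, so $\eta_l\to 0$ almost surely.
If $Z_l$ is the number of bad intervals meeting $[0,t]$, we obtain a
covering of $X([0,t])$ by cosets of subgroups $S_{n_i}$, $n_i\ge l$,
with
\begin{equation}\label{cover}
\sum_iB_{n_i}\le \frac{t+\eta_l}{c}+B_{2l}Z_l.
\end{equation}

The left ends $0=\tau_0<\tau_1<\ldots$ of the $2l$-intervals are
stopping times, and on average $1+\lambda_{2l}t$ of them lie in
$[0,t]$. If the interval starting at $\tau_i$ is bad, the event of
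Lemma 2 occurs for $X(\tau_i+\cdot )-X(\tau_i)$. By the strong Markov
property and \eqref{rate},
$$
\mathbf E[B_{2l}Z_l]\le B_{2l}(1+\lambda_{2l}t)e^{-\kappa l^{1-c}}
\le (1+t)\log (2l)\,e^{-\kappa l^{1-c}}.
$$
This is summable in $l$, so $B_{2l}Z_l\to 0$ almost surely. Letting
$l\to \infty$ in \eqref{cover} and then $c\uparrow 1$, we get
$\mathcal H^B(X([0,t]))\le t$. $\quad \blacksquare$

\medskip
{\bf 5.2.} For general $\alpha$, the result of Ref.~5 is stated with
the following sequence, due to Evans. Put $n(1)=1$, let $n(j+1)$ be
the least $n>n(j)$ with $\lambda_n\ge 2\lambda_{n(j)}$, and set
$b_n=\lambda_{n(j)}^{-1}\log j$ for $n(j)\le n<n(j+1)$.

\begin{cor}
For every tower \eqref{tower} and every $\alpha >0$, almost surely
$$
t\le \mathcal H^b(X([0,t]))\le 2t\quad \text{for all }t>0.
$$
\end{cor}

{\it Proof}. For $n(j)\le n<n(j+1)$ we have
$\lambda_{n(j)}\le \lambda_n<2\lambda_{n(j)}$. Since
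$\lambda_n\sim q^{\alpha n}$, the gaps $n(j+1)-n(j)$ are bounded, and
so $\log j\sim \log n$. Thus all limit points of $b_n/B_n$ lie in
$[1,2]$, and Theorem 2 applies. $\quad \blacksquare$

\medskip
Theorem 2 and Corollary 1 contain Corollary 2 of Ref.~5. They remove
the assumption of tame ramification, as well as the restriction
$\alpha >\log_q2$ made there for the sequence $B_n$.

The statement of Ref.~5 on dimensions also follows from \eqref{rate}.
The number $V_n$ of $n$-intervals meeting $[0,t]$ has mean at most
$1+tq^{\alpha n}$, so almost surely $V_n\le n^2q^{\alpha n}$ for large
$n$. Hence $\log V_n/\log M(n-1)\to 0$. The upper box dimension of
$X([0,t])$ is therefore zero, and so are its Hausdorff and packing
dimensions.

\section*{REFERENCES}

\begin{enumerate}
\item Ciesielski, Z. and Taylor, S. J. (1962). First passage times and
sojourn times for Brownian motion in space and the exact Hausdorff
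measure of the sample path. {\it Trans. Amer. Math. Soc.} {\bf 103},
434--450.
\item Evans, S. N. (1989). Local properties of L\'evy processes on a
totally disconnected group. {\it J. Theor. Probab.} {\bf 2}, 209--259.
\item Hawkes, J. (1981). Trees generated by a simple branching
process. {\it J. London Math. Soc. (2)} {\bf 24}, 373--384.
\item Kochubei, A. N. (1999). Analysis and probability over infinite
extensions of a local field. {\it Potential Anal.} {\bf 10}, 305--325.
\item Kochubei, A. N. (2002). Hausdorff measure for a stable-like
process over an infinite extension of a local field. {\it J. Theor.
Probab.} {\bf 15}, 951--972; arXiv:math/0107156.
\item Kochubei, A. N. (2002). Analysis and probability over infinite
extensions of a local field, II: A multiplicative theory.
arXiv:math/0202145.
\item Taylor, S. J. and Wendel, J. G. (1966). The exact Hausdorff
measure of the zero set of a stable process. {\it Z.
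Wahrscheinlichkeitstheorie verw. Gebiete} {\bf 6}, 170--180.
\item Watanabe, T. (2007). Exact Hausdorff measure on the boundary of
a Galton--Watson tree. {\it Ann. Probab.} {\bf 35}, 1007--1038.
\item Weil, A. (1967). {\it Basic Number Theory}, Springer, Berlin.
\end{enumerate}

\end{document}
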